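\documentclass[floatfix,nofootinbib,notitlepage]{revtex4-1}

\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\id{\mathrm{id}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\range}{range}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A first-moment proof that rank-deficient subrepresentations\\
of the oscillator representation come from quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $V$ be a $2n$-dimensional symplectic space and $U$ a $t$-dimensional
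  orthogonal space over a finite field of odd characteristic.
  For $t\leq n$, Montealegre-Mora and Gross proved that each
  $\Sp(V)$-subrepresentation of rank $r$ in the oscillator representation
  $\mu_{U\otimes V}$ lies in the span of the tensor power CSS codes that belong
  to isotropic subspaces of dimension $(t-r)/2$.
  We give a short proof of this theorem.
  A subrepresentation defines a random $t\times n$ matrix.
  Because $\Sp(V)$ is transitive on non-zero vectors, there is an exact formula
  for the probability that the rows of this matrix obey a given linear relation.
  The theorem follows by bounding the expected number of relations.
  No description of the commutant and no knowledge of the irreducible
  representations is needed.
  The argument also applies outside the stable range, as long as $t+r<2n$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}
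\label{sec:summary}

The \emph{oscillator} (or \emph{Weil}) \emph{representation} links the
representation theory of symplectic groups to that of orthogonal groups.
Over finite fields, it also governs the Clifford group of quantum information
theory.

Let $q$ be odd, let $X$ be an $\FF_q$-vector space of dimension $n\geq 1$, and
equip $V=X\oplus X^*$ with its standard symplectic form.
Let $U$ be a $t$-dimensional space with a non-degenerate symmetric form $\beta$
of either discriminant.
The oscillator representation $\mu_{U\otimes V}$ acts on the space
\begin{align*}
  \HH = L^2(\Hom(X\to U))
\end{align*}
of complex functions of a $t\times n$ matrix $F$.
We are interested in its restriction to $\Sp(V)$.
For the standard form on $U=\FF_q^t$, this is the $t$-th tensor power of the
oscillator representation of $\Sp(V)$.
Throughout, a \emph{subrepresentation} is a non-zero $\Sp(V)$-invariant
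subspace of $\HH$.

Gurevich and Howe \cite{gh17} sorted the subrepresentations by \emph{rank}.
Write $F^TF$ for the symmetric form $(x,x')\mapsto\beta(Fx,Fx')$ on $X$, and set
\begin{align*}
  \supp\KK = \{F \;|\; \Phi(F)\neq 0 \text{ for some } \Phi\in\KK\},
  \qquad
  \rank\KK = \max_{F\in\supp\KK}\,\rank F^TF .
\end{align*}
In the \emph{stable range} $t\leq n$, their $\eta$ correspondence describes the
irreducible subrepresentations of rank $t$.

Smaller ranks are produced by quantum codes.
A subspace $N\subset U$ is \emph{isotropic} if $N\subset N^\perp$.
Its \emph{tensor power Calderbank-Shor-Steane (CSS) code} is
\begin{align}\label{eqn:code}
  C_N = \big\{ \Phi\in\HH \;\big|\;
  \supp\Phi\subset\Hom(X\to N^\perp),\;\;
  \Phi(\,\cdot+G)=\Phi \;\;\forall\, G\in\Hom(X\to N) \big\}.
\end{align}
Montealegre-Mora and Gross showed that these codes account for every
subrepresentation of rank less than $t$.

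\begin{theorem}[Main Theorem; {\cite[Theorem~1.2]{mmg}}]\label{thm:main}
  Let $t\leq n$.
  If $\KK\subset\HH$ is a subrepresentation of rank $r$, then $k=(t-r)/2$ is an
  integer, and
  \begin{align*}
    \KK\subset\sum_{\substack{N\text{ isotropic}\\ \dim N=k}} C_N .
  \end{align*}
\end{theorem}

This is the key step in their decomposition of $\mu_{U\otimes V}$ into
irreducible $\Sp(V)$-representations.
Our aim is to give a simpler proof of it.
The proof rests on one estimate, which we first state in a special case.

\begin{lemma*}[Eq.~\eqref{eqn:single bound}, simplified version]
  Let $\LL$ be a subrepresentation that is orthogonal to all codes $C_N$ with
  $N\neq0$.
  There is a probability distribution on $\supp\LL$ under which, for each
  non-zero $u\in U$,
  \begin{align*}
    \Pr[\,u\perp\range F\,]\leq\frac{2}{q^n+1}.
  \end{align*}
\end{lemma*}

There are only $(q^t-1)/(q-1)<(q^n+1)/2$ lines in $U$.
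Hence some $F\in\supp\LL$ is onto, and $\LL$ has rank $t$.
The same count, carried out inside a code, gives the theorem.

We know of three earlier approaches.
The original proof \cite{mmg} derives local translation symmetries of a vector
in $\KK$ from partial Fourier transforms, joins them by a randomized
construction, subtracts matching code words, and eliminates the remainder by a
second Fourier argument.
The same authors later gave a simplified treatment of the analogous theorem for
Clifford groups over prime fields \cite{mmg22}.
It takes as input the description of the Clifford commutant by Gross, Nezami,
and Walter \cite{gnw}.
Kriz \cite{kriz1} obtained the full decomposition in the stable range by
determining the commutant of $\Sp(V)$, using an orbit count, a combinatorial
identity, and an induction.
The last two works yield more than Theorem~\ref{thm:main}, but both need to
control \emph{all} operators that commute with the group.

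The proof below avoids this, as well as the reconstruction of code words.
It uses neither the $\eta$ correspondence nor the identification of $C_N$ with
a smaller oscillator representation.
All that it needs to know about $\mu_{U\otimes V}$ is contained in the two
standard formulas \eqref{eqn:covariance} and \eqref{eqn:unipotent}.

Several ingredients are borrowed.
Writing a code projector as an average of Weyl operators is standard, and is
done for the present codes in Ref.~\cite{gnw}.
That the analogous sum over a non-isotropic line gives a reflection appears in
Ref.~\cite{kriz1}.
Averaging by means of the transitivity of $\Sp(V)$ on non-zero vectors is how
one shows that the Clifford group is a $2$-design \cite{dankert,gae}.
Together with a counting argument, it also gives the quantum Gilbert-Varshamov
bound \cite{crss}.
Our choice of a maximal isotropic space is a version of first occurrence in a
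Witt tower (see Ref.~\cite{gh20}), and surjective maps $F$ already serve as
witnesses of rank in Refs.~\cite{gh17,mmg,mmg22}.
What is new here, to our knowledge, is that such a witness can be found by a
first-moment bound.

Section~\ref{sec:background} sets up the required background.
Section~\ref{sec:main} contains the proof of the Main Theorem and its extension
to $t+r<2n$.

\section{Technical background}
\label{sec:background}

\subsection{General notation}

Fix a non-trivial additive character $\omega$ of $\FF_q$.
The indicator functions $\delta_F$ form an orthonormal basis of $\HH$.
For $u\in U$ and $F\in\Hom(X\to U)$, let $u^TF\in X^*$ be the functional
$x\mapsto\beta(u,Fx)$.
Thus $u^TF=0$ means that $u\perp\range F$.

The symplectic forms on $V$ and on $U\otimes V$ are
\begin{align*}
  [x\oplus y,x'\oplus y']=y'(x)-y(x'),
  \qquad
  [u\otimes v,u'\otimes v']=\beta(u,u')\,[v,v'].
\end{align*}
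We identify $U\otimes X^*$ with $\Hom(X\to U)$, and pair it with $U\otimes X$
by $\langle u\otimes x,F\rangle=\beta(u,Fx)$.

\subsection{The oscillator representation}

For $Z\in U\otimes X$ and $G\in U\otimes X^*$, the \emph{Weyl operator} of
$Z\oplus G\in U\otimes V$ is the unitary
\begin{align}\label{eqn:weyl}
  W(Z\oplus G)\,\delta_F
  =\omega\big(\langle Z,F+2^{-1}G\rangle\big)\,\delta_{F+G}.
\end{align}
Applying this formula twice gives
\begin{align}\label{eqn:composition}
  W(w)W(w')=\omega\big(2^{-1}[w,w']\big)\,W(w+w').
\end{align}

For $S\in\Sp(V)$, abbreviate $\mu(S)=\mu_{U\otimes V}(\id\otimes S)$.
We use two standard properties of this unitary representation
\cite{gerardin,gh17}.
The first is its defining relation,
\begin{align}\label{eqn:covariance}
  \mu(S)\,W(w)\,\mu(S)^{-1}=W\big((\id\otimes S)w\big).
\end{align}
The second concerns the Abelian subgroup $\mathcal N\subset\Sp(V)$ of maps
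$S_A:x\oplus y\mapsto(x+Ay)\oplus y$, where $A:X^*\to X$ is symmetric.
With $F^TF$ read as a map $X\to X^*$, this subgroup acts by
\begin{align}\label{eqn:unipotent}
  \mu(S_A)\,\delta_F=\omega\big(2^{-1}\tr AF^TF\big)\,\delta_F .
\end{align}

\subsection{The rank of a representation}
\label{sec:rank}

Equation~\eqref{eqn:unipotent} is needed only to see that \emph{isomorphic
subrepresentations have the same rank}.
Since $q$ is odd, distinct symmetric forms $B$ on $X$ give distinct characters
$\chi_B(S_A)=\omega(2^{-1}\tr AB)$ of $\mathcal N$.
The projection onto the $\chi_B$-isotypic part of $\HH$ is therefore
multiplication by the indicator function of $\{F\;|\;F^TF=B\}$.
It follows that $\chi_B$ occurs in a subrepresentation $\KK$ exactly when
$B=F^TF$ for some $F\in\supp\KK$.
So $\rank\KK$ is the largest rank of a form $B$ for which $\chi_B$ occurs in
$\KK$, and this depends only on the isomorphism class.

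\subsection{CSS codes and averages of Weyl operators}

For any subspace $L\subset U$, isotropic or not, define
\begin{align*}
  P_L=\frac{1}{|L\otimes V|}\sum_{w\in L\otimes V}W(w).
\end{align*}
By Eq.~\eqref{eqn:covariance}, $P_L$ commutes with $\mu$.
If $L$ is the line spanned by $u\neq0$, we write
$P_u=q^{-2n}\sum_{v\in V}W(u\otimes v)$.

\begin{lemma}\label{lem:averages}
  The operators $P_L$ have the following properties.
  \begin{enumerate}
    \item If $L\perp L'$, then $P_LP_{L'}=P_{L+L'}$.
    \item If $N$ is isotropic, then $P_N$ is the orthogonal projection onto
      $C_N$. In particular, $C_N$ is $\Sp(V)$-invariant.
    \item If $\beta(u,u)\neq0$, then $q^nP_u$ is unitary.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1.\ For $w\in L\otimes V$ and $w'\in L'\otimes V$, the phase in
  Eq.~\eqref{eqn:composition} is trivial.
  The sum $w+w'$ takes each value in $(L+L')\otimes V$ equally often.

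  2.\ For the same reason, $W$ restricts to a unitary representation of the
  additive group $N\otimes V$.
  Its average $P_N$ is the orthogonal projection onto the fixed vectors.
  By Eq.~\eqref{eqn:weyl}, a function is fixed by $W(N\otimes X)$ if and only if
  it satisfies the first condition in Eq.~\eqref{eqn:code}, and by
  $W(N\otimes X^*)$ if and only if it satisfies the second.

  3.\ By Eq.~\eqref{eqn:weyl},
  \begin{align*}
    q^nP_u\,\delta_F
    =\sum_{y\in X^*}
    \Big(q^{-n}\sum_{x\in X}\omega\big((u^TF+2^{-1}\beta(u,u)\,y)(x)\big)\Big)
    \,\delta_{F+u\otimes y}.
  \end{align*}
  The coefficient equals $1$ for $y=-2\,u^TF/\beta(u,u)$, and $0$ otherwise.
  Hence $q^nP_u\,\delta_F=\delta_{s_uF}$, where
  $s_u:u'\mapsto u'-2\,\frac{\beta(u,u')}{\beta(u,u)}\,u$ is the reflection
  along $u$.
  So $q^nP_u$ permutes an orthonormal basis.
\end{proof}

\section{The classification of rank-deficient subrepresentations}
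\label{sec:main}

\subsection{Informal outline of the main proof}

We will not try to write a vector of $\KK$ as a sum of code words.
The span of the codes has an invariant orthogonal complement, so it is enough to
show that no irreducible subrepresentation of low rank is \emph{orthogonal} to
them.

To bound the rank of a subrepresentation $\LL$ from below, we sample a matrix
$F$ from its support.
In the language of quantum information, we measure the maximally mixed state on
$\LL$ in the computational basis.
The probability that $u^TF=0$ is an average of expectation values of
$W(u\otimes v)$ over $v\in X$.
The expectation value of $P_u$ is the same average, taken over $v\in V$.
By symmetry, all non-zero $v$ contribute equally, so that either average
determines the other (Lemma~\ref{lem:probability}).

A relation $u^TF=0$ can thus be likely only if $P_u$ is large on $\LL$.
For non-isotropic $u$ this is impossible, as $P_u$ has norm $q^{-n}$.
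For isotropic $u$ it means that $\LL$ overlaps with a code.
We therefore project into as small a code as possible.
After that, every relation which the code does not enforce is unlikely, and some
$F$ satisfies none of them (Lemma~\ref{lem:rank}).

\subsection{Proof of the Main Theorem}

Given a subrepresentation $\LL$, let $\rho$ be the orthogonal projection onto
$\LL$, divided by $\dim\LL$.
The numbers $(\delta_F,\rho\,\delta_F)$ are non-negative, sum to one, and are
positive exactly for $F\in\supp\LL$.
We say that $F$ is \emph{sampled from $\LL$} if it is drawn with these
probabilities.

\begin{lemma}\label{lem:probability}
  If $F$ is sampled from a subrepresentation $\LL$, then for every non-zero
  $u\in U$,
  \begin{align*}
    \Pr[\,u^TF=0\,]=\frac{1+q^n\tr\rho P_u}{q^n+1}.
  \end{align*}
\end{lemma}

\begin{proof}
  The operator $\rho$ commutes with $\mu$, and $\Sp(V)$ acts transitively on
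  $V\setminus\{0\}$.
  By Eq.~\eqref{eqn:covariance}, $\tr\rho\,W(u\otimes v)$ thus takes the same
  value $c$ for all $v\neq0$.
  For $v=0$, its value is $1$.
  By Eq.~\eqref{eqn:weyl}, $q^{-n}\sum_{x\in X}W(u\otimes x)$ is multiplication
  by the indicator function of $\{F\;|\;u^TF=0\}$.
  Summing over $v\in X$ and over $v\in V$ gives, respectively,
  \begin{align*}
    q^n\Pr[\,u^TF=0\,]=1+(q^n-1)\,c,
    \qquad
    q^{2n}\tr\rho P_u=1+(q^{2n}-1)\,c.
  \end{align*}
  Multiply the first equation by $q^n+1$ and subtract the second to eliminate
  $c$.
\end{proof}

\begin{lemma}\label{lem:rank}
  Let $t\leq n$.
  For each irreducible subrepresentation $\KK$, there is an isotropic
  $N\subset U$ such that
  \begin{align*}
    P_N\KK\neq0
    \qquad\text{and}\qquad
    \rank\KK=t-2\dim N .
  \end{align*}
\end{lemma}

\begin{proof}
  Let $N$ be maximal among the isotropic subspaces with $P_N\KK\neq0$.
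  (The zero subspace is one of them.)
  As $\KK$ is irreducible, $\LL=P_N\KK\subset C_N$ is isomorphic to $\KK$, and
  so has the same rank by Sec.~\ref{sec:rank}.

  The form $\beta$ induces a non-degenerate form on $U'=N^\perp/N$, a space of
  dimension $m=t-2\dim N$.
  Every $F\in\supp\LL$ takes values in $N^\perp$.
  Let $R_F\subset U'$ be the image of $\range F$, and let $R_F^\perp$ be its
  orthogonal space in $U'$.
  The rank of $F^TF$ is the rank of the induced form restricted to $R_F$.
  Hence $\rank\LL\leq m$, and equality follows once we find an $F\in\supp\LL$
  with $R_F^\perp=0$, that is, with $R_F=U'$.

  Sample $F$ from $\LL$, and let $u\in N^\perp\setminus N$.
  We use Lemma~\ref{lem:averages}.
  If $\beta(u,u)\neq0$, then $q^nP_u$ is unitary, so that
  $|q^n\tr\rho P_u|\leq1$.
  If $\beta(u,u)=0$, then $N+\FF_qu$ is an isotropic space strictly larger than
  $N$.
  By maximality, $P_u\LL=P_{N+\FF_qu}\,\KK=0$, so that $\tr\rho P_u=0$.
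  In both cases, Lemma~\ref{lem:probability} gives
  \begin{align}\label{eqn:single bound}
    \Pr[\,u+N\in R_F^\perp\,]=\Pr[\,u^TF=0\,]\leq\frac{2}{q^n+1}.
  \end{align}
  Summing over the elements of $U'$, we obtain
  \begin{align}\label{eqn:first moment}
    \EE\,|R_F^\perp|\leq1+2\,\frac{q^m-1}{q^n+1}.
  \end{align}
  Since $m\leq n$, the right-hand side is less than $3\leq q$.
  So for some $F\in\supp\LL$, the vector space $R_F^\perp$ has fewer than $q$
  elements, and is therefore zero.
\end{proof}

\begin{proof}[Proof (of the Main Theorem)]
  The space $\KK$ is a sum of irreducible subrepresentations, and its support is
  the union of their supports.
  One of them thus has rank $r$, and Lemma~\ref{lem:rank} shows that
  $k=(t-r)/2$ is an integer.

  Let $\mathcal C$ be the span of the codes $C_N$ with $\dim N=k$, and let $Q$
  be the orthogonal projection onto $\mathcal C^\perp$.
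  The codes are invariant, so $Q$ commutes with $\mu$.
  Suppose that $Q\KK\neq0$, and choose an irreducible $\KK'\subset Q\KK$.
  It is isomorphic to a subrepresentation of $\KK$, and hence has rank at most
  $r$.
  By Lemma~\ref{lem:rank}, there is an isotropic $N'$ with $\dim N'\geq k$ and
  $P_{N'}\KK'\neq0$.
  For any $k$-dimensional $N\subset N'$, Eq.~\eqref{eqn:code} gives
  $C_{N'}\subset C_N\subset\mathcal C$.
  But $\KK'\perp\mathcal C$, so that $P_{N'}\KK'=0$, a contradiction.
  Therefore $Q\KK=0$, which says that $\KK\subset\mathcal C$.
\end{proof}

\subsection{Beyond the stable range}

The assumption $t\leq n$ entered only after Eq.~\eqref{eqn:first moment}, where
it ensured that $m\leq n$.
For small ranks, this inequality follows from Eq.~\eqref{eqn:first moment}
itself.

\begin{proposition}\label{prop:beyond}
  For arbitrary $t$ and $n$, the conclusion of Theorem~\ref{thm:main} holds for
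  every subrepresentation whose rank $r$ satisfies $t+r<2n$.
\end{proposition}

\begin{proof}
  The proof of the Main Theorem applies Lemma~\ref{lem:rank} only to
  representations of rank at most $r$.
  It is thus enough to show, in the notation of the proof of that lemma, that
  $\rank\LL<2n-t$ implies $m\leq n$.

  Suppose that $m>n$.
  Then Eq.~\eqref{eqn:first moment} gives
  $\EE\,|R_F^\perp|<1+2q^{m-n}\leq q^{m-n+1}$.
  So some $F\in\supp\LL$ has $d=\dim R_F^\perp\leq m-n$.
  For this $F$,
  \begin{align*}
    \rank F^TF=\dim R_F-\dim(R_F\cap R_F^\perp)\geq m-2d\geq2n-m\geq2n-t,
  \end{align*}
  which contradicts $\rank\LL<2n-t$.
\end{proof}

The condition cannot be relaxed to $t+r\leq2n+1$.
Indeed, Ref.~\cite{mmg} exhibits a subrepresentation of rank $r=0$ for $t=3$ and
$n=1$, where $t-r$ is odd.
The correspondence outside the stable range has been described by much heavier
methods in Ref.~\cite{kriz3}, and we make no claim that the statement of
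Proposition~\ref{prop:beyond} is new.

\section{Summary and Outlook}

We have derived the theorem of Montealegre-Mora and Gross from one identity,
Lemma~\ref{lem:probability}, and a first-moment bound.
The argument reads off the rank of an irreducible subrepresentation from any
minimal code that is not orthogonal to it.

Two questions about the method remain.
The bound \eqref{eqn:first moment} does not decide the boundary case $t+r=2n$
with $t>n$, and higher moments of $|R_F^\perp|$ might help there.
Also, the symplectic group is transitive on non-zero vectors in characteristic
$2$ as well.
It would be interesting to know how much of the qubit theory of
Ref.~\cite{mmg22} can be recovered in the same way.
This would require changes, since both our Weyl operators and the inequality
$3\leq q$ rely on $q$ being odd.

\end{document}
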